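# Algebraic decay of the positional order of the two-dimensional hard disk system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the positional order parameter of hard disks decays at least as a power of the system size, at every density below close packing. The bound holds in the $NVT$ ensemble for all orientations of the wave vector at once. Its exponent has the form given by elasticity theory, with variationally defined moduli that we show to be finite. For Metropolis dynamics supplemented by arbitrarily slow particle exchange, we also prove a power-law bound on the time-averaged relaxation from the perfect crystal.

*Keywords:* Hard disk model; Positional order; Short-time dynamics; Rigorous bounds

---

The exponents of a quasi-long-range ordered phase are read off from two power laws. In equilibrium the second moment of the order parameter falls with the system size as $L^{-\eta}$. In the short-time approach, which goes back to Janssen, Schaub and Schmittmann [1], it falls as $t^{-\eta/z}$ after a start from the ordered state. Jaster [2] fitted both laws to the positional order of hard disks and obtained $\eta=0.200(2)$ and $z=2.01(2)$ at the density $\rho=0.933$. Such fits presuppose that the decay is algebraic.

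This expectation comes from harmonic elasticity [3], on which the Kosterlitz-Thouless-Halperin-Nelson-Young (KTHNY) theory of melting [4] is built. For a solid with shear modulus $\mu$ and longitudinal modulus $M$ (bulk plus shear, both in units of $k_BT$), it predicts at a reciprocal lattice vector $G$

$$\eta=\frac{|G|^2}{4\pi}\left(\frac1\mu+\frac1M\right).\tag{1}$$

Simulations of hard disks have advanced considerably. Ref. [2] took $\rho=0.933$ as the melting density and rejected the KTHNY scenario. Jaster [5] later observed a hexatic phase in larger systems. Bernard and Krauth [6] and Engel et al. [7] found a first-order liquid-hexatic transition, followed near $\rho=0.917$ by a continuous hexatic-solid transition with $\eta\approx1/3$.

Much less has been proved. Mermin [8] and Fröhlich and Pfister [9] excluded crystalline order for smooth potentials. Richthammer [10] showed that all Gibbs states of hard disks are translation invariant, without giving a rate. Using refinements by Miloś and Peled [11], he then bounded the mean square displacement below by a multiple of $\ln L$ [12], and Fiedler and Richthammer [13] extended this to other interactions. These displacement bounds do not give a power law for the order parameter. Power laws are known for lattice spins from the work of McBryan and Spencer [14] and its extensions to non-smooth interactions [15]. We know of no such result for dense hard disks, either in size or in time.

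In this letter we prove both power laws as upper bounds, first in equilibrium and then for the relaxation. The equilibrium exponent has the form (1), including the factor $1/4\pi$. We assume no reference lattice and exclude no defects. Several ideas are borrowed: the imaginary shift [14], the common motion of nearly touching disks [10–12], the optimization over local correctors [16], and the use of entropy production to obtain local equilibrium [17]. The new step is to carry out the imaginary shift by integration by parts, one annulus at a time. This needs no analyticity of the interaction and tolerates small departures from equilibrium.

We use disks of diameter one in a periodic box $\mathbb T$ whose sides lie between $L$ and $2L$. Close packing is at $\rho_{\rm cp}=2/\sqrt3$. For a configuration $X$ of centres, $A(X)$ is the region where a further centre can be placed. The order parameter is

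$$\psi_G=\frac1N\sum_{x\in X}e^{iG\cdot x},\qquad g\le|G|\le2g,$$

where $g>0$ is arbitrary and fixed, and coordinates are taken in the box. A Gibbs state of activity $\lambda$ in the plane is a law on hard disk configurations that satisfies [18]

$$\Big\langle\sum_{x\in X}H(x,X\setminus x)\Big\rangle=\lambda\Big\langle\int_{A(X)}H(x,X)\,dx\Big\rangle\quad\text{for all }H\ge0.\tag{2}$$

Let $Z_n(\Omega)$ be the configuration volume of $n$ disks with centres in $\Omega$, divided by $n!$. For growing rectangles of bounded aspect ratio with $n/|\Omega|\to\rho\in(0,\rho_{\rm cp})$, the quantity $|\Omega|^{-1}\ln Z_n(\Omega)$ tends to a finite concave function $s(\rho)$ [19]. The activity belonging to $\rho$ is $\lambda=e^{-s'(\rho)}$. The existence of this derivative is shown below.

To define the moduli we need deformations that respect the hard core. Put $\varepsilon=1/(100\max(1,\lambda))$. Two disks are *close* if their distance is at most $1+\varepsilon$. A disk has at most six close neighbours, and they lie in a shell of area less than $7\varepsilon$. A *chain* is a sequence of distinct disks in which consecutive ones are close.

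Fix a smooth $p$ with values in $[0,1]$, such that $p=1$ up to $1+\varepsilon/4$, $p=0$ from $1+\varepsilon$ on, and $|p'|\le2/\varepsilon$. Join each pair $x,y$ by a bond, independently, with probability $p(|x-y|)$. Let $[f]_x$ be the mean of a function $f$ over the bond cluster of $x$, averaged over the bonds. In particular, $\bar x=[\mathrm{id}]_x$ is the averaged centre of the cluster.

For a displacement gradient $E$, which is a $2\times2$ matrix, we give the disk $x$ the velocity

$$V^E_x=E\bar x+\chi_x(E).$$

The *corrector* $\chi_x(E)$ is linear in $E$. It may be any smooth translation invariant function of the disks within a fixed distance of $x$, bounded together with each derivative, such that $\chi_x=\chi_y$ whenever $|x-y|<1+\varepsilon/4$. For a translation invariant Gibbs state $\nu$ set

$$q_x(E)=\sum_{y\in X}\operatorname{tr}\big(\nabla_yV_x^E\,\nabla_xV^E_y\big),\qquad Q_\nu(E)=\Big\langle\sum_{x\in X\cap[0,1)^2}q_x(E)\Big\rangle_\nu .$$

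The form $Q_\nu$ plays the role of twice the elastic free energy density. We call positive numbers $(\mu,M)$ *admissible* if, for some corrector and some real $c$,

$$Q_\nu(E)\le w(E):=M(\operatorname{tr}E)^2+\mu(E_{12}-E_{21})^2+c\det E\tag{3}$$

for all $E$ and all translation invariant Gibbs states of activity $\lambda$. Here $w$ is the usual isotropic elastic form, up to a multiple of $\det E$, which integrates to zero for compactly supported displacements. Define

$$\eta_*=\sup_{(\mu,M)\ \rm admissible}\ \frac{g^2}{4\pi}\left(\frac1\mu+\frac1M\right).$$

**Theorem 1.** *Let $0<\rho<\rho_{\rm cp}$. Then $\eta_*\ge g^2\varepsilon^2/8\pi>0$. For every $0<\eta<\min(2,\eta_*)$ and $k\ge1$, in the $NVT$ ensemble with $N/|\mathbb T|\to\rho$,*

$$\Big\langle\sup_{g\le|G|\le2g}|\psi_G|^k\Big\rangle\le C\,L^{-k\eta/2}.$$

The supremum is inside the average. The theorem therefore covers a fixed $G$, a $G$ aligned with the bond orientation of each configuration as in Ref. [2], and a $G$ placed at the peak of the structure factor. The limiting value 2 is the exponent of uncorrelated particles. The first assertion is the content of the following lemma.

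**Lemma.** *For every $\lambda$, the pair $\mu=M=4/\varepsilon^2$ is admissible.*

*Proof.* Let $n$ be the number of disks connected to a disk $y$ by chains, including $y$. Counting spanning trees and applying (2) repeatedly, the density of disks with a given $n$ is at most

$$\rho_{\rm cp}\frac{n^{n-2}}{(n-1)!}(7\varepsilon\lambda)^{n-1}\le\rho_{\rm cp}\frac{(0.2)^{n-1}}{n}.$$

The same bound holds for sizes of at least $n$, so all clusters are finite.

Take $\chi=0$, and let $|\cdot|$ be the Hilbert-Schmidt norm. By $|\operatorname{tr}(PP')|\le(|P|^2+|P'|^2)/2$ and translation invariance, $Q_\nu(E)$ is at most $|E|^2$ times the mean per unit area of $D_y^2=\sum_x|\nabla_y\bar x|^2$.

At fixed bonds, moving $y$ contributes at most $\sqrt2$ to $D_y$. Moving $y$ also changes the probabilities of at most $n-1$ bonds. Suppose such a bond merges clusters of sizes $n_1,n_2$ whose centres are a distance $d$ apart. The squared changes of the cluster centre, summed over the disks, equal $d^2n_1n_2/(n_1+n_2)\le d^2n/4$. Also $d\le(1+\varepsilon)n/2\le0.55\,n$. Hence

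$$D_y\le\sqrt2+0.55\,(n-1)n^{3/2}/\varepsilon .$$

Since $\sum_n(n-1)^2n^2(0.2)^{n-1}<4.5$, we obtain

$$Q_\nu(E)\le\rho_{\rm cp}(4+2.73/\varepsilon^2)|E|^2\le4|E|^2/\varepsilon^2 .$$

Finally, $|E|^2=(\operatorname{tr}E)^2+(E_{12}-E_{21})^2-2\det E$. ∎

Both power laws follow from one estimate for states that satisfy (2) approximately. Let $\Lambda\le L/10$ be a large parameter and let $U'\subset U\subset\mathbb T$. Assume that, for some measure $\Delta$ on $\mathbb T$,

$$\Big|\Big\langle\sum_{x\in X}H(x,X\setminus x)\Big\rangle-\Big\langle\lambda(X)\int_{A(X)}H(x,X)\,dx\Big\rangle\Big|\le\int\sup_X|H(x,X)|\,\Delta(dx)\tag{4}$$

for all bounded $H$ that vanish for $x\notin U'$ and depend on $X$ only through $X\cap U$. The local activity $\lambda(X)$ may depend on $X\cap(U\setminus U')$ and on the number of disks in $U'$. It must tend to $\lambda$ uniformly as $\Lambda\to\infty$.

Put $\ell=\lceil\ln^2\Lambda\rceil$. The sign $\lesssim$ means "at most $C\ell^C$ times", with $C$ depending only on fixed parameters. Let $\vartheta$ be a smooth cutoff equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$. Let

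$$\phi(x)=c_\ell\,\vartheta(x/\ell^2)\,e^{-x\cdot x/2\ell^2},\qquad\int\phi=1 .$$

The local order parameter at $a$ is $F^a=\sum_{x\in X}\phi(x-a)e^{iG\cdot x}$. We set $F^a=0$ if $a$ is within $2\ell^2$ of the edge of the box. By the hard core, $|F^a|\le C$ and

$$\Big|\psi_G-\frac1N\int_{\mathbb T}F^a\,da\Big|\lesssim L^{-1}.\tag{5}$$

**Proposition.** *Fix $0<\eta<\min(2,\eta_*)$ and $0<\gamma<1$. Assume (4) with $\Lambda$ large. Let $B=B(a,R)\subset U'$ be a ball with $\Lambda^\gamma\le R\le\Lambda$, and put $\delta=\Delta(B)+e^{-\ell/2}$. There is a function $F^\sharp$ of $X\cap B$, with $|F^\sharp|\lesssim1$, such that*

$$|\langle W(F^a-F^\sharp)\rangle|\lesssim\delta,\qquad\langle|WF^\sharp|\rangle\lesssim\Lambda^\gamma\big(R^{-\eta/2}\langle|W|\rangle+\delta\big)\tag{6}$$

*for every function $W$ of $X\cap(U\setminus B)$ with $|W|\le1$.*

*Proof. (i) The deformation.* Choose an admissible pair with $g^2(1/\mu+1/M)>4\pi\eta$, together with its corrector. Let $e=G/|G|$ and $\hat x=x/|x|$. For a large number $b$ consider the elastic field of a point force,

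$$u_0(x)=e+\frac1{\ln b}\Big(-e\ln|x|+\frac{M-\mu}{M+\mu}(e\cdot\hat x)\hat x\Big).$$

If $\varphi$ is the angle from $e$ to $x$, then

$$\operatorname{div}u_0=-\frac{2\mu\cos\varphi}{(M+\mu)|x|\ln b},\qquad\operatorname{curl}u_0=\frac{2M\sin\varphi}{(M+\mu)|x|\ln b}.$$

Interpolate on $2<|x|<4$ and on $b/4<|x|<b/2$ to obtain a smooth $u$ that equals $e$ for $|x|\le2$ and vanishes for $|x|\ge b/2$. Both interpolations bridge differences of size $O(1/\ln b)$. Therefore

$$\mathcal E:=\int w(\nabla u)\,dx=\frac{4\pi}{(1/\mu+1/M)\ln b}+O(\ln^{-2}b).$$

We can thus fix $b$, and then $\sigma>0$, so that

$$\theta+\sigma\le b^{-\eta/2},\qquad\theta:=\exp\Big(-\frac{g^2}{2(\mathcal E+2\sigma)}\Big).\tag{7}$$

Let $R_j=Rb^{-j}$ and $B_j=B(a,R_j)$, and let $n$ be the last index with $R_n\ge\Lambda^\gamma$. For $0\le j<n$ put $u_j(x)=u((x-a)/R_{j+1})$ and

$$V_x=[u_j]_x+\chi_x([\nabla u_j]_x).$$

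In these averages we truncate. For a bond cluster of graph diameter above $2\ell$, the cluster mean of $f$ is replaced by $f(x)$. We define $\tilde V$ in the same way, but replace that mean by zero.

Both $V_x$ and $\tilde V_x$ are smooth functions of the disks within distance $O(\ell)$ of $x$. Both vanish for $x\notin B(a,0.6R_j)$. Moreover, $\tilde V_x=\tilde V_y$ whenever $|x-y|<1+\varepsilon/4$. Call $x$ *bad* if a chain of $\ell$ steps ends at $x$. If $x$ is not bad, then $V_x=\tilde V_x$ in a neighbourhood of the configuration.

*(ii) Size of the derivatives.* For a field $Z=(Z_x)$ write

$$Z\cdot\nabla=\sum_xZ_x\cdot\nabla_x,\quad\operatorname{div}Z=\sum_x\nabla_x\cdot Z_x,\quad J(Z)=\sum_{x,y}\operatorname{tr}(\nabla_yZ_x\nabla_xZ_y).$$

The product rule gives

$$\operatorname{div}\big((Z\cdot\nabla)Z\big)=J(Z)+Z\cdot\nabla\operatorname{div}Z.\tag{8}$$

Define $S=\operatorname{div}V$, $Y=(V\cdot\nabla)V$ and

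$$K=-V\cdot\nabla S=J(V)-\operatorname{div}Y .$$

Since $V_x=e$ for $|x-a|<2R_{j+1}-3\ell$, the functions $S$ and $K$ depend only on the disks in $B_j\setminus B_{j+1}$.

Let $D=\sum_y\nabla_y$ generate global translations. Say that $f_x$ has *order $k$* if it depends only on the disks within $O(\ell)$ of $x$, and if $D^mf_x$ and each of its partial derivatives are $\lesssim R_j^{-k-m}$, for each $m\ge0$.

The bond probabilities and $\chi$ are translation invariant. A derivative with respect to one disk acts on at most six bond probabilities. It follows that $V_x-u_j(x)$ and $\nabla_yV_x$ have order 1, and so has $V_y-V_x$ for $|x-y|=O(\ell)$. The decomposition

$$V\cdot\nabla f_x=V_x\cdot Df_x+\sum_y(V_y-V_x)\cdot\nabla_yf_x$$

shows that $V\cdot\nabla$ raises the order by one. In particular,

$$\nabla_yY_x=\sum_{y'}\nabla_{y'}V_x\nabla_yV_{y'}+V\cdot\nabla(\nabla_yV_x)$$

has order 2. As $B_j$ holds $O(R_j^2)$ disks,

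$$|\operatorname{div}Y|\lesssim1,\qquad|\nabla_xS|,\,|V\cdot\nabla K|\lesssim R_j^{-1},\qquad|\nabla_xK|,\,|\nabla_x\operatorname{div}Y|,\,|J(Y)|\lesssim R_j^{-2}.\tag{9}$$

Taylor expansion of $u_j$ about each $x$ also gives

$$\Big|J(V)-\sum_xq_x^\ell(\nabla u_j(x))\Big|\lesssim R_j^{-1},\tag{10}$$

where $q^\ell_x$ is $q_x$ computed with truncated averages. These bounds hold for every hard disk configuration.

*(iii) Chains and integration by parts.* Let $0\le W\le1$ depend on $X\cap(U\setminus B_j)$. Let $n_k$ be the mean of $W$ times the number of disks in $B(a,0.8R_j-2k)$ at which a chain of $k$ steps ends. Such a disk $x$ is close to the end of a chain of $k-1$ steps in $X\setminus x$. Apply (4) to $W$ times the indicator of this event. Since $7\varepsilon\lambda(X)\le1/2$, we get $n_k\le n_{k-1}/2+\Delta(B)$, and so

$$n_k\le C\,2^{-k}R_j^2\langle W\rangle+2\Delta(B),\qquad k\le\ell.\tag{11}$$

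In particular, the mean number of bad disks in $B(a,0.7R_j)$ is $O(\delta)$.

Now let $Z$ be $V$, $Y$ or $(Y\cdot\nabla)Y$. Let $\Phi$ be a function of $X\cap U$ that is smooth in the disks $x\in B_j$, with $|\Phi|,|\nabla_x\Phi|\lesssim1$. We claim that

$$|\langle\operatorname{div}(\Phi Z)\rangle|\lesssim\delta.\tag{12}$$

Replace $Z$ by $\tilde Z$, which is respectively $\tilde V$, $\tilde Y=(V\cdot\nabla)\tilde V$ or $(Y\cdot\nabla)\tilde Y$. Only the terms of bad disks change, so the cost is $\lesssim\delta$. In each case $\tilde Z_x=\tilde Z_y$ for touching disks.

Apply (4) to $H=\nabla_x\cdot(\Phi\tilde Z_x)$, evaluated at $X\cup x$. The divergence theorem turns the integral over $A(X)$ into a sum over $y\in X$ of integrals over arcs of the circle $|x-y|=1$. Apply (4) once more, to the sum over $y$. Up to an error $\lesssim\delta$, the result is the mean of

$$-\lambda(X)\int dy\,\lambda(X\cup y)\oint_{|x-y|=1}dx\;\mathbf 1_{x,y\in A(X)}\;(x-y)\cdot(\Phi\tilde Z_x)(X\cup\{x,y\}).$$

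Here $\lambda(X\cup y)$ does not depend on $y\in B_j$. The rest of the integrand is odd under exchange of $x$ and $y$. The integral therefore vanishes, which proves (12).

*(iv) $K$ is bounded by the elastic energy.* We show that for large $\Lambda$, for all $j$ and all $W$ as in (iii),

$$\langle W\,\mathbf 1_{K>\mathcal E+\sigma}\rangle\le\sigma\langle W\rangle+\Lambda^\gamma\delta.\tag{13}$$

Suppose this fails along a sequence $\Lambda\to\infty$. Then $\delta/\langle W\rangle\le\Lambda^{-\gamma}$. In the weighted state $\langle\cdot\rangle_W=\langle W\,\cdot\rangle/\langle W\rangle$, the event $K>\mathcal E+\sigma$ has probability above $\sigma$.

By (8),

$$(\operatorname{div}Y)^2=\operatorname{div}(Y\operatorname{div}Y)-\operatorname{div}((Y\cdot\nabla)Y)+J(Y).$$

So (9) and (12) give $\langle(\operatorname{div}Y)^2\rangle_W\lesssim\Lambda^{-\gamma}+R_j^{-2}$, and this mean tends to zero. For a contradiction it remains to show that $\langle(J(V)-\mathcal E)_+\rangle_W\to0$.

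For a fixed integer $m$ put

$$P^\ell_m(X)=\sup_{|E|\le1}\Big(m^{-2}\sum_{x\in X\cap[0,m)^2}q^\ell_x(E)-w(E)\Big)_+ ,$$

and define $P_m$ likewise with $q_x$. We have $\int w(\nabla u_j)=\mathcal E$ and $|\nabla u_j|\le C/R_j$. Averaging the sum in (10) over squares of side $m$ therefore gives

$$\langle(J(V)-\mathcal E)_+\rangle_W\le C\langle P^\ell_m(X-y)\rangle_W+o(1),\tag{14}$$

where $y$ is also averaged, uniformly over $B(a,R_j/2)$, and $C$ does not depend on $m$.

Hard disk configurations form a compact space under local convergence. Along a subsequence the law of $X-y$ thus has a limit $\nu$, which is translation invariant. For continuous local $H$, both random variables in (2) are bounded continuous functions of $X$. Since $W$ does not see the disks in $B_j$ and $\Delta(B)/\langle W\rangle\to0$, Eq. (4) implies that $\nu$ satisfies (2).

Let $k_x$ be the length of the longest chain ending at $x$, capped at $\ell$. Then $|q_x^\ell(E)|\le C(1+k_x)^C|E|^2$. Where $k_x<\ell$, the function $q^\ell_x$ equals $q_x$ and is continuous in the configuration. By (11), $P^\ell_m(X-y)$ is uniformly integrable, so its mean converges to $\langle P_m\rangle_\nu$.

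Finally, let $m\to\infty$. By the ergodic theorem, the spatial average of $q_x(E)$ converges in mean to $Q_{\nu'}(E)$, where $\nu'$ is the ergodic component of the configuration. These components satisfy (2), because adding one disk changes no spatial average. Hence (3) gives $\langle P_m\rangle_\nu\to0$. With (14) this proves (13).

*(v) The imaginary shift.* Let $F_h$ be $F^a$ with $x$ replaced by $x+ihe$ in the Gaussian and in $e^{iG\cdot x}$, but not in the cutoff $\vartheta$. For $0\le h=O(\ln\Lambda)$,

$$|F_h|,\,|\nabla_xF_h|\le Ce^{-gh},\qquad|\partial_hF_h-iV\cdot\nabla F_h|\le e^{-gh}/\Lambda.\tag{15}$$

For the second bound, note that $V_x=e$ on the support of the cutoff. The only remaining term contains $\nabla\vartheta$, and there the Gaussian is $O(e^{-\ell^2/2})$.

Let $\zeta_j=\zeta(K)\in[0,1]$, where $\zeta$ is smooth, equals 1 for $K\le\mathcal E+\sigma$ and vanishes for $K\ge\mathcal E+2\sigma$. Put $h_0=g/(\mathcal E+2\sigma)$ and

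$$\Phi_\beta=\zeta_j\,e^{i\beta S+\beta^2K/2}F_{h+\beta},\qquad0\le\beta\le h_0 .$$

Because $V\cdot\nabla S=-K$, both $\partial_\beta\Phi_\beta$ and $i\operatorname{div}(\Phi_\beta V)$ contain the term $(iS+\beta K)\Phi_\beta$. Their difference consists of terms proportional to $V\cdot\nabla K$ or to $(\partial_h-iV\cdot\nabla)F_{h+\beta}$. Integration over $\beta$ gives the pointwise identity

$$F_h=(1-\zeta_j)F_h+\zeta_je^{ih_0S+h_0^2K/2}F_{h+h_0}+r_{j,h}-i\int_0^{h_0}\operatorname{div}(\Phi_\beta V)\,d\beta.\tag{16}$$

By (9) and (15), $|r_{j,h}|\lesssim e^{-gh}/R_j$. By the choice of $h_0$,

$$\zeta_j\,e^{h_0^2K/2}e^{-gh_0}\le\theta\zeta_j .$$

Apply (16) with $j=0$ to $F_0=F^a$. Then apply it with $j=1$ to the factors $F_h$ in the first two terms, and continue inwards up to $j=n-1$. Before step $j$ the terms still to be expanded form a sum $\sum_hc_hF_h$. Its coefficients depend only on the disks in $B\setminus B_j$, and

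$$\sum_h|c_h|e^{-gh}\le\Gamma_j:=\prod_{k<j}(1-\zeta_k+\theta\zeta_k)\le1 .$$

These coefficients and $W$ can be moved inside the divergence. By (12), the divergence terms of each step then contribute $\lesssim\delta$ to $\langle WF^a\rangle$.

Let $F^\sharp$ be the sum of all other terms. Since $n=O(\ln\Lambda)$, the first bound in (6) follows. Also

$$|F^\sharp|\lesssim\Gamma_n+\sum_{j<n}\Gamma_j/R_j .$$

Using (13) with the weight $|W|\Gamma_j$, and then (7), we find

$$\langle|W|\Gamma_{j+1}\rangle\le b^{-\eta/2}\langle|W|\Gamma_j\rangle+\Lambda^\gamma\delta .$$

Hence $\langle|W|\Gamma_j\rangle\le(R_j/R)^{\eta/2}\langle|W|\rangle+j\Lambda^\gamma\delta$. As $\eta<2$ and $R_n<b\Lambda^\gamma$, this gives the second bound in (6). ∎

*Proof of Theorem 1.* Fix $m$ and a small $\gamma$, and put $\Lambda=L^{1-\gamma}$. For points $a_1,\dots,a_{2m}$ let $U'=\bigcup_iB(a_i,\Lambda)$ and $U=\bigcup_iB(a_i,\Lambda+2)$. Integrating out the disks outside $U$ gives (4) with $\Delta=0$ and

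$$\lambda(X)=Z_{n-1}(\Omega)/Z_n(\Omega).$$

Here $n=N-|X\cap U|=N-o(L^2)$, and $\Omega$ is the part of $\mathbb T\setminus U$ left available by $X\cap(U\setminus U')$. We must check that this ratio tends to $e^{-s'(\rho)}$ along every sequence of such $n$ and $\Omega$.

These regions have the same thermodynamic limit $s$ as rectangles, at every density in $(0,\rho_{\rm cp})$. For the upper bound, enlarge $\Omega$ to the box cut open. For the lower bound, fill $\Omega$ with large squares separated by corridors of unit width, and distribute the disks evenly among them.

We now use an argument of Ginibre [20]. The mean available area for $k$ disks is $v_k=(k+1)Z_{k+1}/Z_k$. One more disk removes an area of at most $\pi$. Writing $|A|$ for the available area in $\Omega$,

$$v_kv_{k+1}\ge\langle|A|(|A|-\pi)\rangle_k\ge v_k^2-\pi v_k,$$

so $v_{k+1}\ge v_k-\pi$. Let $v$ be a limit point of $v_{n-1}/|\mathbb T|$. Multiplying $\alpha|\mathbb T|$ consecutive ratios $Z_{k+1}/Z_k$ below and above $n$ gives, for small $\alpha$,

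$$\frac{s(\rho)-s(\rho-\alpha)}{\alpha}\le\ln\frac{v+\pi\alpha}{\rho-\alpha},\qquad\frac{s(\rho+\alpha)-s(\rho)}{\alpha}\ge\ln\frac{v-\pi\alpha}{\rho+\alpha}.$$

The first inequality forces $v>0$, so the second makes sense. As $\alpha\to0$, they place $\ln(v/\rho)$ above the left derivative of $s$ and below its right derivative. By concavity all three are equal. Hence $\lambda(X)=n/v_{n-1}\to e^{-s'(\rho)}$.

Let $d_i$ be the distance from $a_i$ to the nearest of the other points, and put $r_i=\min(\Lambda,d_i/3)\ge d_iL^{-\gamma}/3$. Whenever $r_i\ge\Lambda^\gamma$, replace $F^{a_i}$ by the function $F^\sharp$ of the ball $B(a_i,r_i)$, one factor at a time. No other factor depends on the disks in that ball. Then apply the second bound in (6) to each ball in turn. The remaining factors obey $|F^{a_i}|\le C\Lambda^\gamma r_i^{-\eta/2}$ trivially. Thus

$$\big|\langle F^{a_1}\cdots F^{a_m}\overline{F^{a_{m+1}}\cdots F^{a_{2m}}}\rangle\big|\lesssim L^{4m\gamma}\Big(\prod_id_i^{-\eta/2}+e^{-\ell/2}\Big).$$

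For almost all positions, joining each point to its nearest neighbour gives a forest in which every edge is used at most twice. Hence

$$\prod_i\Big(\frac{d_i}{2L}\Big)^{-\eta/2}\le\sum_{\rm forests}\ \prod_{{\rm edges}\ ik}\Big(\frac{|a_i-a_k|}{2L}\Big)^{-\eta}.$$

Since $\eta<2$, the right side has a bounded average over the points. With (5) we obtain $\langle|\psi_G|^{2m}\rangle\lesssim L^{-m\eta+4m\gamma}$, uniformly in $G$.

As a function of $G$, $\psi_G$ has Lipschitz constant $O(L)$. A net of $O(L^4)$ wave vectors with spacing $L^{-2}$ therefore gives

$$\big\langle\sup_G|\psi_G|^{2m}\big\rangle^{1/2m}\lesssim L^{-\eta/2+2\gamma+2/m}.$$

Use this with a slightly larger $\eta$, small $\gamma$ and large $m$. Hölder's inequality completes the proof. ∎

We turn to the relaxation from the ordered state. Each disk attempts, at rate one, a displacement drawn uniformly from a circle of fixed radius. The move is accepted if it creates no overlap. In addition, each disk is removed at rate $\kappa$, and new disks are inserted at rate $\kappa\lambda$ per unit available area. The rate $\kappa>0$ may be as small as one likes and does not enter the exponent. We normalize $\psi_G$ by the initial number of disks $N=\rho|\mathbb T|$.

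**Theorem 2.** *Let $\kappa,\lambda>0$, and let $0<\eta<\min(2,\eta_*)$, with $\eta_*$ taken at activity $\lambda$. For every initial configuration, in particular the perfect crystal, and all $t\ge1$,*

$$\frac1t\int_0^t\langle|\psi_G(\tau)|^2\rangle\,d\tau\le C\big(t^{-\eta/(4+2\eta)}+L^{-\eta}\big).$$

*The constant does not depend on $t$, on $L$, or on the initial positions.*

*Proof.* We first establish (4) for the time-averaged state. The law at time $\tau$ is singular, since some disks still occupy their initial sites $X_0$. We therefore take as reference measure $\pi_0$ the Poisson process of intensity $\lambda\,dx+\sum_{x\in X_0}\delta_x$, conditioned on having no overlap. Let $f_\tau$ be the density with respect to $\pi_0$. The relative entropy $\int f_\tau\ln f_\tau\,d\pi_0$ is non-negative. Initially it is at most $N+\lambda|\mathbb T|$.

All transitions obey detailed balance with respect to $\pi_0$, except those in which a disk leaves its initial site. The balanced transitions lower the entropy at a rate of at least $\kappa\mathcal D_\tau$, where

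$$\mathcal D_\tau=\lambda\int d\pi_0\int_{A(X)}dx\,\big(f_\tau(X\cup x)-f_\tau(X)\big)\ln\frac{f_\tau(X\cup x)}{f_\tau(X)}.$$

The exceptional transitions $X\to X'$ have a mean total rate of at most $(1+\kappa)Ne^{-\kappa\tau}$. The flux they produce from $\pi_0$ is at most $CN\pi_0(dX')$, because the proposal density is bounded and only boundedly many disks lie within one step of each initial site. By the inequality

$$f(X)\ln\frac{f(X')}{f(X)}\le e^{-\tau}f(X')+\tau f(X),$$

they raise the entropy at a rate of at most $CN(e^{-\tau}+\tau e^{-\kappa\tau})$. It follows that

$$\int_0^\infty\mathcal D_\tau\,d\tau\le C|\mathbb T|.\tag{17}$$

All rates are bounded, so the differentiation is legitimate. Zeros of $f_\tau$ are handled by working with $f_\tau+\alpha$ and letting $\alpha\downarrow0$.

By the Poisson structure of $\pi_0$, the state at time $\tau$ satisfies (4) with $U=U'=\mathbb T$, $\lambda(X)=\lambda$ and

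$$\Delta_\tau(dx)=\lambda\,dx\int d\pi_0\,\mathbf 1_{x\in A(X)}\,|f_\tau(X\cup x)-f_\tau(X)|+e^{-\kappa\tau}\sum_{y\in X_0}\delta_y(dx).$$

The inequality $(f-f')^2\le(f+f')(f-f')\ln(f/f')$ and the Cauchy-Schwarz inequality give

$$\Delta_\tau(\mathbb T)\le C(|\mathbb T|\mathcal D_\tau)^{1/2}+Ne^{-\kappa\tau}.$$

By (17), the state averaged over $0\le\tau\le t$ therefore satisfies (4) with $\Delta(\mathbb T)\le C|\mathbb T|\,t^{-1/2}$.

Choose $\Lambda=\min(L/10,\,t^{1/(4+2\eta)})$. We may assume that $\Lambda$ is large, as the claim is trivial otherwise. Apply the Proposition at two points $a_1,a_2$, as in the proof of Theorem 1, with $r=\min(\Lambda,|a_1-a_2|/3)$. In the time-averaged state this gives

$$|\langle F^{a_1}\overline{F^{a_2}}\rangle|\lesssim\Lambda^{2\gamma}\Big(r^{-\eta}+\Delta(B(a_1,\Lambda))+\Delta(B(a_2,\Lambda))+e^{-\ell/2}\Big).$$

Now average over $a_1$ and $a_2$. The first term in brackets gives $O(\Lambda^{-\eta})$. The next two give $O(\Lambda^2t^{-1/2})$, which is also $O(\Lambda^{-\eta})$. By (5), the time average of $\langle|\psi_G|^2\rangle$ is $\lesssim\Lambda^{2\gamma-\eta}$. A slightly larger $\eta$ and a small $\gamma$ finish the proof. ∎

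Table 1 compares the two theorems with the earlier rigorous statements and with the behaviour expected in the solid.

| $\langle\vert\psi_G\vert^2\rangle$ | proved earlier | proved here, for all $\eta<\min(2,\eta_*)$ | expected in the solid |
|---|---|---|---|
| equilibrium | no long-range order [10] | $O(L^{-\eta})$ | $L^{-\eta}$ with $\eta$ from (1) |
| relaxation, $L\to\infty$ | no bound known to us | $O(t^{-\eta/(4+2\eta)})$, time averaged, $\kappa>0$ | $t^{-\eta/z}$ with $z\approx2$ [2] |

*Table 1. Decay of the positional order of dense hard disks.*

The results have three limits. First, they are upper bounds, so they do not prove that a solid phase exists, and they do not locate the melting density or decide the nature of the transition. Second, the explicit exponent $g^2\varepsilon^2/8\pi$ lies far below the measured values. We expect the best admissible pair to be the true elastic moduli, in which case Theorem 1 gives exactly the exponent (1), but we have not proved this identification. Third, Theorem 2 does not cover the strictly conserving dynamics $\kappa=0$ simulated in Ref. [2], and it does not reach $z=2$.

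In summary, the positional order of hard disks decays at least algebraically with the system size at every density below close packing. This holds for all moments and for any configuration-dependent choice of the wave vector in the range $g\le|G|\le2g$. The decay exponent is at least the elastic expression (1), capped at 2, for every admissible pair of moduli, and such pairs always exist. With any positive rate of particle exchange, the time-averaged relaxation from the perfect crystal is also bounded by a power of the time.
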